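\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\id}{id}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sF}{\mathsf F}
\newcommand{\sT}{\mathsf T}
\newcommand{\sX}{\mathsf X}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\bx}{\mathbf x}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
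\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Covers and direct limits]{Covers and direct limits over complete
intersections and Dedekind domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Enochs conjecture asserts that every covering class of modules is
closed under direct limits. It is now known to fail in the constructible
universe. We prove it in ZFC for the left class of every hereditary
cotorsion pair over a locally complete intersection ring, and for every
covering class closed under direct products over a Dedekind domain.
Over an arbitrary commutative Noetherian ring, we prove it for resolving
classes of modules of finite flat dimension, and describe the covering
ones explicitly. None of the classes is assumed to be generated by a set.
For an arbitrary covering class over a Dedekind domain, we reduce the
conjecture to countable chains. The results on Dedekind domains rest on
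a decomposition theorem for kernels of covers and on the Erd\H os--Rado
theorem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a theorem of Enochs, a precovering class of modules closed under
direct limits is covering \cite[Theorem~5.31]{GT}. For the class of
projective modules, the converse is part of Bass' description of perfect
rings~\cite{Bas}. The \emph{Enochs conjecture} is the assertion that the
converse holds for every class of modules \cite[Section~5.4]{GT}.

Angeleri H\"ugel, \v Saroch and Trlifaj proved the conjecture for the left
class of a cotorsion pair whose right class is closed under direct
limits~\cite{AST}. Bazzoni, Positselski and \v S\v tov\'\i\v cek observed
that the kernel of a cover vanishes if it is locally split, and obtained
an elementary proof in the tilting case~\cite{BPS}. Building on this
observation, \v Saroch~\cite{Sar} treated the classes $\mathsf{Add}(M)$,
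and Bazzoni and \v Saroch~\cite{BS} the classes of modules filtered by a set.
The last two results hold in ZFC when the modules generating the class are
$\aleph_n$-presented for a fixed integer~$n$. Without this restriction,
they are proved under an additional set-theoretic hypothesis.

Recently Zhang~\cite{Zh} constructed a counterexample over an
$\mathbb F_2$-algebra, assuming that there are no measurable cardinals.
So the conjecture cannot be proved in ZFC for all rings at once. It remains
to find out over which rings it can be proved without a bound on the size
of the modules generating the class. This paper gives two answers, both
in ZFC.

The first answer concerns cotorsion pairs. Let $R$ be a commutative
Noetherian ring whose local rings are complete intersections, for example
a regular ring. Theorem~\ref{cotorsion-thm} says that \emph{the left class
of any hereditary cotorsion pair over $R$ is closed under direct limits if
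it is covering}. Nothing is assumed about the right class. The same
conclusion holds over any commutative Noetherian ring if the left class
consists of modules of finite flat dimension, or if it is defined by
orthogonality to modules of finite injective dimension. In these two
cases, the covering classes are given by integer-valued functions on
$\Spec R$.

The closest earlier result is due to Herbera, Hrbek and Le~Gros~\cite{HHL}.
They classified, by such functions, the hereditary cotorsion pairs
cogenerated by \emph{pure-injective} modules of finite injective dimension.
The left class of such a pair is closed under direct limits from the outset.
Our Corollary~\ref{regular-cor} shows that, over a regular ring, their list
contains every resolving covering class.

The second answer concerns classes which need not be closed under
extensions. By Theorem~\ref{dedekind-thm} and Corollary~\ref{dedekind-cor},
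\emph{over a Dedekind domain, every covering class closed under direct
products is closed under direct limits}. One can replace products by
extensions or by submodules, and those cases are much easier.
Theorem~\ref{dedekind-thm} also gives necessary and sufficient conditions
for an arbitrary covering class over a Dedekind domain to be closed under
direct limits.

Wakamatsu's lemma is not available for such classes. We use instead
Theorem~\ref{decomposition-thm}, which holds for every covering class over
every commutative ring. Let $K$ be the kernel of a cover, $P$ the cover
of~$K$, and $s$ an element of the ring. Then $P$ is the direct sum of a
module on which $s$ is invertible and a module $D$ on which $s$ acts by an
element of the Jacobson radical of $\End(D)$. We apply this to the cover of
a very large direct power. A partition argument then shows that $\End(D)$
is $s$-adically complete. If $K$ is pure and the ring is Dedekind, this
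forces $D=0$.

We do not settle the conjecture for arbitrary covering classes of abelian
groups. The remaining question is stated after Corollary~\ref{dedekind-cor}.

\section{Preliminaries}

All rings are commutative, and all classes of modules are closed under
isomorphisms. Direct limits are taken over directed posets. Our general
reference is~\cite{GT}.

Let $\sC$ be a class of $R$-modules. A morphism $q\colon Q\rarrow M$ with
$Q\in\sC$ is a \emph{$\sC$-precover} if $\Hom(C,q)$ is surjective for all
$C\in\sC$. It is a \emph{$\sC$-coreflection} if these maps are bijective.
So a precover with kernel $K$ is a coreflection if and only if
$\Hom(C,K)=0$ for all $C\in\sC$. A precover $q$ is a \emph{cover} if every
endomorphism $f$ of $Q$ with $qf=q$ is invertible. Covers need not be
surjective. The class $\sC$ is \emph{covering} if every module has a
$\sC$-cover.

A covering class is closed under direct sums and direct summands. If
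$\rho\colon C\rarrow M$ is a precover and $M$ has a cover, then
$C=U\oplus W$, where $\rho(W)=0$ and $\rho|_U$ is a cover
\cite[Lemma~5.8]{GT}.

A morphism $f\colon X\rarrow Y$ is \emph{radical} if $\id_Y-fg$ is
invertible for every $g\colon Y\rarrow X$. The radical morphisms form a
two-sided ideal, the Jacobson radical of the category of modules. We write
$f\equiv f'$ if $f-f'$ is radical. An endomorphism congruent to the
identity is invertible.

\begin{lem} \label{radical-lem}
Let $q\colon Q\rarrow M$ be a cover. Then every morphism
$f\colon X\rarrow Q$ with $qf=0$ is radical. In particular, $\ker(q)$
contains no nonzero direct summand of~$Q$.
\end{lem}

\begin{proof}
We have $q(\id_Q-fg)=q$ for every $g\colon Q\rarrow X$.
\end{proof}

\begin{lem} \label{localization-lem}
Let\/ $\sC$ be a covering class and $S\subset R$ a multiplicative subset.
Then $S^{-1}C\in\sC$ for every $C\in\sC$.
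\end{lem}

\begin{proof}
Let $q\colon Q\rarrow S^{-1}C$ be a cover. Given $s\in S$, choose
$f\in\End(Q)$ with $qf=s^{-1}q$. Then $q(sf)=q$, so $sf$ is invertible,
and hence $s$ acts invertibly on~$Q$. Thus $Q$ is an $S^{-1}R$-module.
The natural map $C\rarrow S^{-1}C$ lifts to~$Q$. The lifting extends to a
morphism $S^{-1}C\rarrow Q$, which is a section of~$q$.
\end{proof}

\section{Kernels of Covers and Radical Morphisms}

In this section $R$ is any commutative ring and $\sC$ is any covering class.
The following theorem is in the spirit of the result of Guil Asensio and
Herzog that flat cotorsion modules have semiregular endomorphism
rings~\cite{GH}. Here no closure property of $\sC$ is assumed.

\begin{thm} \label{decomposition-thm}
Let $K$ be the kernel of a\/ $\sC$-cover, let $p\colon P\rarrow K$ be a\/
$\sC$-cover, and let $s\in R$. Then $P=P'\oplus P''$, where $s$ acts
invertibly on $P'$ and $s\id_{P''}$ is radical.
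\end{thm}

\begin{proof}
Let $q\colon Q\rarrow M$ be the cover with the kernel $j\colon K\rarrow Q$.
Put
$$
 N=(Q\oplus K)\big/\{(jk,-sk)\mid k\in K\},
$$
and let $\rho\colon Q\oplus P\rarrow N$ be induced by $\id_Q\oplus p$.
The morphism $(q,0)$ induces a morphism $\nu\colon N\rarrow M$. The second
summand $K$ maps isomorphically onto $\ker(\nu)$.

We claim that $\rho$ is a precover. Let $f\colon C\rarrow N$ be a morphism
with $C\in\sC$. Write $\nu f=qf_1$. Then $f-\rho\circ(f_1,0)$ takes values
in $\ker(\nu)\simeq K$, so it lifts to~$P$. This proves the claim.

Since $N$ has a cover, we have $Q\oplus P=U\oplus W$, where $\rho(W)=0$ and
$\rho|_U$ is a cover. Let $w=(u,v)\colon W\rarrow Q\oplus P$ be the
inclusion, and let $r=(r_Q,r_P)\colon Q\oplus P\rarrow W$ be the projection
along~$U$. The equation $\rho w=0$ means that $u=ju_0$ and $pv=-su_0$ for a
morphism $u_0\colon W\rarrow K$. As $W\in\sC$, we can write $u_0=pu_1$.
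Lemma~\ref{radical-lem}, applied to $q$ and to~$p$, gives $u\equiv0$ and
$v\equiv-su_1$. Therefore
$$
 \id_W=r_Qu+r_Pv\equiv r_Pv\equiv -s\,r_Pu_1.
$$
So $v$ is a split monomorphism, and $s$ acts invertibly on~$W$. Put
$P'=v(W)$, and choose a complement $P''$ to $P'$ in~$P$.

The morphism $g=(jp,-s\id_P)\colon P\rarrow Q\oplus P$ satisfies
$\rho g=0$. Its component in $U$ is radical by Lemma~\ref{radical-lem},
so $g\equiv wrg$. Projecting to~$P$, we get $-s\id_P\equiv vrg$. The
right-hand side takes values in~$P'$. Restricting to $P''$ and projecting
onto $P''$, we conclude that $s\id_{P''}\equiv0$.
\end{proof}

\section{Cotorsion-Free and Contraadjusted Modules}

In this section and the next, $R$ is a Dedekind domain with the field of
fractions $F\ne R$, and $\sC$ is a covering class of $R$-modules. Recall
that torsion-free $R$-modules are flat. So a submodule with a torsion-free
quotient is pure.

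A module $X$ is \emph{cotorsion-free} if it receives no nonzero morphisms
from the modules $F$, $R/\fm$, and $\widehat R_\fm$, where $\fm$ ranges
over the maximal ideals. Such a module is torsion-free and has no nonzero
divisible submodules. Cotorsion-free modules are closed under submodules,
products, and extensions. In particular, $\Hom(C,X)\subset X^C$ is
cotorsion-free whenever $X$ is.

\begin{lem} \label{pure-kernel-lem}
If the kernel $K$ of a cover $Q\rarrow M$ is pure in $Q$, then $K$ is
cotorsion-free.
\end{lem}

\begin{proof}
A pure-injective pure submodule of $K$ is a direct summand of~$Q$, so it
vanishes by Lemma~\ref{radical-lem}. Let $E=E(R/\fm)$ be the injective
envelope. The modules $E$, $R/\fm^n$, and $\widehat R_\fm$ are
pure-injective, since they have the form $\Hom({-},E)$.

By a theorem of Kaplansky~\cite{Kap}, an $R$-module which is not
torsion-free has a direct summand isomorphic to $R/\fm^n$ or $E(R/\fm)$
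for some $\fm$ and $n\ge1$. Hence $K$ is torsion-free. It has no nonzero
divisible submodules, as these are injective.

Suppose that $f\colon\widehat R_\fm\rarrow K$ is nonzero. Its kernel $H$
is pure. If $H\ne0$, then $H\not\subset\fm\widehat R_\fm$, since otherwise
$H=\fm H\subset\bigcap_n\fm^n\widehat R_\fm=0$. The image of $f$ is then
divisible, which is impossible. So $f$ is injective. Let $G\subset K$ be
the preimage of the torsion submodule of $K/f(\widehat R_\fm)$. Then $G$
is isomorphic to a proper submodule of $F\ot_R\widehat R_\fm$ containing
$\widehat R_\fm$. Every such submodule has the form
$\fm^{-n}\widehat R_\fm\simeq\widehat R_\fm$. Thus $G$ is a nonzero
pure-injective pure submodule of~$K$, a contradiction.
\end{proof}

Let $s\in R$. A module $X$ is \emph{$s$-contraadjusted}~\cite{Pos} if,
for every sequence $(x_n)_{n\ge0}$ in $X$, the equations
\begin{equation} \label{telescope}
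 y_n-sy_{n+1}=x_n, \qquad n\ge0,
\end{equation}
have a solution in~$X$. This property passes to quotient modules, and it
holds if $s$ acts invertibly on~$X$. We will say that $X$ is
\emph{$s$-local} if $1-sr$ acts invertibly on $X$ for all $r\in R$.
If $s\id_D$ is radical, then $D$ and all the modules $\Hom(D,X)$ and
$\Hom(X,D)$ are $s$-local.

\begin{lem} \label{contraadjusted-lem}
Let\/ $0\ne s\in R$, and let $X$ be an $s$-local cotorsion-free module.
\par\textup{(a)} Every morphism from an $s$-contraadjusted module to $X$
is zero.
\par\textup{(b)} For any modules $M_i$, a morphism\/
$\prod_{i\ge0}M_i\rarrow X$ is determined by its restriction to\/
$\bigoplus_{i\ge0}M_i$.
\end{lem}

\begin{proof}
We first show that $X'=\bigcap_ns^nX$ vanishes. Since $X$ is torsion-free,
$sX'=X'$. Also $(1-sr)X'=X'$ for all $r\in R$. For $0\ne a\in R$ the ring
$R/aR$ is Artinian, so $s^n(1-sr)\in aR$ for some $n$ and~$r$. Hence
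$aX'=X'$. So $X'$ is divisible, and therefore zero.

Part~(a). The image $G\subset X$ of the morphism is $s$-contraadjusted.
The equations~\eqref{telescope} imply that
$y_0-\sum_{n<m}s^nx_n\in s^mG$ for all~$m$. So the map
$G\rarrow\varprojlim_mG/s^mG$ is surjective. It is injective because $X'=0$.
Thus $G$ is a module over the $R$-algebra
$\varprojlim_mR/s^mR=\prod_{\fm\ni s}\widehat R_\fm$, where the product
is finite. As $X$ is cotorsion-free, $G=0$.

Part~(b). By part~(a), it suffices to check that
$\prod_iM_i/\bigoplus_iM_i$ is $s$-contraadjusted. Given elements
$x_n=(x_{n,i})_i$ of the product, put
$y_{n,i}=\sum_{m=n}^is^{m-n}x_{m,i}$. Then the $n$-th
equation~\eqref{telescope} holds in all coordinates $i\ge n$.
\end{proof}

\begin{lem} \label{reduction-lem}
Let $q$ be a\/ $\sC$-cover with a pure kernel $K$, and let
$p\colon P\rarrow K$ be a\/ $\sC$-cover. Then $P$ is cotorsion-free.
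If $q$ is not a coreflection, then there are an element\/ $0\ne s\in R$
and a nonzero direct summand $D$ of $P$ such that $s\id_D$ is radical.
\end{lem}

\begin{proof}
The module $K$ is cotorsion-free by Lemma~\ref{pure-kernel-lem}. In
particular, the image of $p$ is torsion-free, so $\ker(p)$ is pure.
By the same lemma, $\ker(p)$ is cotorsion-free, and hence so is~$P$.

If there are no such $s$ and $D$, then every nonzero element of $R$ acts
invertibly on $P$ by Theorem~\ref{decomposition-thm}. So $P=0$. This means
that $\Hom(C,K)=0$ for all $C\in\sC$.
\end{proof}

The next proposition uses the argument of Wakamatsu's lemma.

\begin{prop} \label{countable-prop}
Assume that\/ $\sC$ is closed under direct limits of countable chains, or
under extensions. Then every\/ $\sC$-cover with a pure kernel is a
coreflection.
\end{prop}

\begin{proof}
Suppose that $q\colon Q\rarrow M$ is a counterexample, with the kernel~$K$.
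Choose $p$, $s$, and $D$ as in Lemma~\ref{reduction-lem}. Given morphisms
$g_n\colon D\rarrow K$, let $Q'$ be the direct limit of the chain
$$
 Q\oplus D\rarrow Q\oplus D\rarrow\dotsb,
$$
whose $n$-th map is $(y,x)\longmapsto(y+g_nx,\,sx)$. The module $Q'$ is an
extension of $D[s^{-1}]$ by~$Q$, and $D[s^{-1}]\in\sC$ by
Lemma~\ref{localization-lem}. So $Q'\in\sC$ under either assumption.

The morphisms $(q,0)$ induce a morphism $Q'\rarrow M$, which lifts to a
morphism $h\colon Q'\rarrow Q$. The restriction $h|_Q$ is an automorphism
of $Q$ over~$M$. Composing with its inverse, we can assume that
$h|_Q=\id_Q$. On the $n$-th term of the chain, $h$ then has the form
$(y,x)\longmapsto y+h_nx$ with $h_n\colon D\rarrow K$. Compatibility with
the maps of the chain says that $h_n-sh_{n+1}=g_n$.

Thus $\Hom(D,K)$ is $s$-contraadjusted. It is also $s$-local and
cotorsion-free, so it vanishes by Lemma~\ref{contraadjusted-lem}(a).
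Hence $D\subset\ker(p)$, contrary to Lemma~\ref{radical-lem}.
\end{proof}

\section{Covers of Large Direct Powers}

This section is devoted to the proof of the following theorem.

\begin{thm} \label{powers-thm}
Assume that $C^I$ has a\/ $\sC$-coreflection for every cotorsion-free
module $C\in\sC$ and every set~$I$. Then every\/ $\sC$-cover with a pure
kernel is a coreflection.
\end{thm}

Suppose that $q\colon Q\rarrow M$ is a counterexample, with the kernel
$j\colon K\rarrow Q$. Fix $p\colon P\rarrow K$, $s$, and $D\ne0$ as in
Lemma~\ref{reduction-lem}.

For a set $I$, let $\Pi_I\rarrow D^I$ be the coreflection. So
$\Pi_I\in\sC$ and
\begin{equation} \label{product}
 \Hom(C,\Pi_I)=\Hom(C,D)^I \qquad\text{for all $C\in\sC$}.
\end{equation}
In other words, $\Pi_I$ is a product of copies of $D$ in the additive
category~$\sC$. We denote the projections and injections by
$\pi_i\colon\Pi_I\rarrow D$ and $\iota_i\colon D\rarrow\Pi_I$. For
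$J\subset I$ we also have $\pi_J\colon\Pi_I\rarrow\Pi_J$ and
$\iota_J\colon\Pi_J\rarrow\Pi_I$.

Let $q_I\colon Q_I\rarrow M^I$ be a cover, $j_I\colon K_I\rarrow Q_I$ its
kernel, and $p_I\colon P_I\rarrow K_I$ a cover. The next two lemmas show
that $\Pi_\omega$ is a direct summand of $P_I$ when $I$ is large.

\begin{lem} \label{factorization-lem}
For every set $I$ there are morphisms $a\colon\Pi_I\rarrow P_I$ and
$b\colon P_I\rarrow\Pi_I$ such that $\pi_iba\iota_i\in\End(D)$ is
invertible for all $i\in I$.
\end{lem}

\begin{proof}
Let $d\colon D\rarrow P$ be the inclusion and $e\colon P\rarrow D$ a
retraction. Choose a cover $y\colon Y\rarrow Q^I$, with the components
$y_i\colon Y\rarrow Q$. By the precover property, there are morphisms
$$
 g_i\colon Q_I\rarrow Q, \qquad h\colon Y\rarrow Q_I, \qquad
 l\colon\Pi_I\rarrow Y
$$
such that $qg_i$ is the $i$-th component of $q_I$, while $q_Ih=q^Iy$ and
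$y_il=jpd\pi_i$ for all $i\in I$.

The morphism $hl$ takes values in~$K_I$. The morphisms $g_ij_I$ and
$g_ih-y_i$ take values in~$K$. Lifting along $p_I$ and $p$, we obtain
$a\colon\Pi_I\rarrow P_I$, \ $b_i\colon P_I\rarrow P$, and
$c_i\colon Y\rarrow P$ with
$$
 hl=j_Ip_Ia, \qquad g_ij_Ip_I=jpb_i, \qquad g_ih-y_i=jpc_i.
$$
Then
$$
 jp\,b_ia\iota_i=g_ihl\iota_i=(y_i+jpc_i)l\iota_i=jp\,(d+c_il\iota_i).
$$
Lemma~\ref{radical-lem} for the cover $p$ gives
$b_ia\iota_i\equiv d+c_il\iota_i$.

Let $m_i\colon Q\rarrow Y$ be a lifting of the $i$-th injection
$Q\rarrow Q^I$. Then $y(l\iota_i-m_ijpd)=0$. By Lemma~\ref{radical-lem}
for the covers $y$ and $q$, we have $l\iota_i\equiv m_ijpd\equiv0$.
Consequently $eb_ia\iota_i\equiv\id_D$. It remains to define $b$ by the
equations $\pi_ib=eb_i$.
\end{proof}

We will use the Erd\H os--Rado theorem~\cite{ER} in the following form.
Let $\lambda$ be an infinite cardinal, and let the two-element subsets of
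$(2^\lambda)^+$ be colored with at most $\lambda$ colors. Then there is a
subset of cardinality $\lambda^+$ all of whose two-element subsets have
the same color.

\begin{lem} \label{partition-lem}
Put $\lambda=|\End(D)|+\aleph_0$ and $I=(2^\lambda)^+$. Let
$\phi\in\End(\Pi_I)$, and assume that $\pi_i\phi\iota_i$ is invertible for
all $i\in I$. Then $\pi_J\phi\iota_J$ is invertible for some countably
infinite subset $J\subset I$.
\end{lem}

\begin{proof}
Put $E=\End(D)$ and $\phi_{ik}=\pi_i\phi\iota_k\in E$. All the modules
$\Hom(C,D)$ are $s$-local and cotorsion-free, so
Lemma~\ref{contraadjusted-lem}(b) applies to them.

We first show that a nonzero element of $E$ occurs only finitely many times
in each row of the matrix $(\phi_{ik})$. Suppose that $\phi_{ik}=\alpha$
for a fixed $i$ and all $k$ in a countably infinite set~$L$. Enumerate $L$,
and consider the $R$-linear map
$$
 f\colon E^\omega=\Hom(D,\Pi_L)\rarrow E, \qquad
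 f(x)=\pi_i\phi\iota_Lx.
$$
On finitely supported sequences it is given by $f(x)=\alpha\sum_nx_n$.
So the equation
$$
 f(x_0,x_1,x_2,\dotsc)=f(0,x_0,x_1,\dotsc)
$$
holds for finitely supported sequences. By
Lemma~\ref{contraadjusted-lem}(b), it holds for all sequences. Taking
$x_n=\id_D$ for all $n$ and subtracting, we get
$\alpha=f(\id_D,0,0,\dotsc)=0$.

Now give the pair $i<k$ the color $(\phi_{ik},\phi_{ki})\in E\times E$.
By the Erd\H os--Rado theorem, there are indices
$i_0<i_1<\dotsb<i_\omega$ all of whose pairs have the same color
$(\alpha,\beta)$. The element $\alpha$ occurs infinitely often in the
row~$i_0$, and $\beta$ occurs infinitely often in the row~$i_\omega$.
Hence $\alpha=\beta=0$.

Put $J=\{i_n\mid n<\omega\}$. For $C\in\sC$, the morphism
$\pi_J\phi\iota_J$ induces an endomorphism of $\Hom(C,D)^J$
by~\eqref{product}. On finitely supported families, its $i$-th component
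is $x\longmapsto\phi_{ii}x_i$. By Lemma~\ref{contraadjusted-lem}(b), the
same formula holds on all families. So this endomorphism is bijective for
every $C\in\sC$. Since $\Pi_J\in\sC$, the morphism $\pi_J\phi\iota_J$ is
invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{powers-thm}]
Take $I$ as in Lemma~\ref{partition-lem}, and apply that lemma to the
endomorphism $\phi=ba$ provided by Lemma~\ref{factorization-lem}.
Identifying $J$ with~$\omega$, we see that the identity of $\Pi_\omega$
factorizes through~$P_I$.

Write $P_I=P_I'\oplus P_I''$ as in Theorem~\ref{decomposition-thm}.
The module $P_I'$ belongs to $\sC$ and is $s$-contraadjusted. Hence
$\Hom(P_I',\Pi_\omega)=\Hom(P_I',D)^\omega=0$ by
Lemma~\ref{contraadjusted-lem}(a). So the identity of $\Pi_\omega$
factorizes through $P_I''$, and therefore $s\id_{\Pi_\omega}$ is radical.

Define $\sigma\in\End(\Pi_\omega)$ by $\pi_n\sigma=\pi_{n+1}$. Then
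$\id-s\sigma$ is invertible. It acts on
$\Hom(D,\Pi_\omega)=\End(D)^\omega$ by the rule
$(y_n)\longmapsto(y_n-sy_{n+1})$. Thus $\End(D)$ is $s$-contraadjusted.
By Lemma~\ref{contraadjusted-lem}(a), $\End(D)=0$. This contradicts the
choice of~$D$.
\end{proof}

\section{Vanishing of Ext and Colocalization}

In this section and the next, $R$ is a commutative Noetherian ring.
Complexes are graded cohomologically. We denote by $\sup W$ and $\inf W$
the supremum and the infimum of the degrees in which $W$ has nonzero
cohomology. For an acyclic complex, they are $-\infty$ and $+\infty$.

For a sequence $\bx=(x_1,\dotsc,x_n)$ in $R$, the Koszul complex
$\Kos(\bx)$ is placed in the degrees from $-n$ to~$0$. Its dual is
$\Kos(\bx)^*=\Hom(\Kos(\bx),R)$. For each prime ideal $\fp$ we fix a finite
sequence of generators and denote its Koszul complex by $\Kos(\fp)$.
The residue field of $R_\fp$ is $k(\fp)$. Given a class of modules $\sX$,
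we put
$$
 {}^\perp\sX=\{M\mid\Ext^i(M,X)=0\text{ for all $i>0$ and $X\in\sX$}\}.
$$
For a module $X$, put
$$
 Z_\fp(X)=\Kos(\fp)\ot_R\Hom(R_\fp,X).
$$

\begin{prop} \label{local-prop}
Let\/ $\sA={}^\perp\sX$, and assume that $A_\fp\in\sA$ for all $A\in\sA$
and all primes\/~$\fp$. Then a module $M$ belongs to\/ $\sA$ if and only if
$$
 \sup\RHom(M,Z_\fp(X))\le0
 \qquad\text{for all\/ $\fp\in\Spec R$ and $X\in\sX$}.
$$
\end{prop}

The proof uses two lemmas. The first one is Eklof's lemma for complexes.

\begin{lem} \label{eklof-lem}
Let a complex $N$ be the union of a continuous well-ordered chain of
subcomplexes $N_\alpha$, with $N_0=0$. Let $W$ be a complex and $b$ an
integer. If\/ $\sup\RHom(N_{\alpha+1}/N_\alpha,W)\le b$ for all $\alpha$,
then\/ $\sup\RHom(N,W)\le b$.
\end{lem}

\begin{proof}
We can assume that $W$ is a homotopy injective complex of injective modules.
Let $f$ be a cocycle of degree greater than $b$ in $\Hom(N,W)$. We construct
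compatible cochains $h_\alpha\in\Hom(N_\alpha,W)$ with
$\partial h_\alpha=f|_{N_\alpha}$. At limit steps we take unions. Given
$h_\alpha$, extend it to a cochain $h'$ on $N_{\alpha+1}$. Then
$f-\partial h'$ is a cocycle on $N_{\alpha+1}/N_\alpha$, so it equals
$\partial h''$ for a cochain $h''$ on this quotient. Put
$h_{\alpha+1}=h'+h''$.
\end{proof}

The second lemma is a version, with a bound on the degrees, of the
local-to-global principle for cosupport~\cite{BIK}. The filtration in its
proof goes back to Neeman~\cite{Nee}; see also~\cite{HN}. We include the
argument for completeness.

\begin{lem} \label{local-global-lem}
Let $W$ be a complex such that\/
$\sup(\Kos(\fp)\ot_R\RHom(R_\fp,W))\le0$ for all primes\/~$\fp$.
Then\/ $\sup W\le0$.
\end{lem}

\begin{proof}
Enumerate the primes by choosing $\fp_\alpha$ to be maximal among those not
yet chosen. Then each set $V_\alpha=\{\fp_\beta\mid\beta<\alpha\}$ is closed
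under specialization. Let $N$ be an injective resolution of~$R$, and let
$N_\alpha$ be the subcomplex of elements supported in~$V_\alpha$. The terms
of $N$ are direct sums of modules $E(R/\fq)$, and $N_\alpha$ consists of the
summands with $\fq\in V_\alpha$. So the $N_\alpha$ form a continuous chain
with the union~$N$. For $\fp=\fp_\alpha$ we have
$N_{\alpha+1}/N_\alpha\simeq(\Gamma_\fp N)_\fp$, where $\Gamma_\fp$ is the
$\fp$-torsion functor. By Lemma~\ref{eklof-lem}, it suffices to show that
$\sup\RHom((\Gamma_\fp N)_\fp,W)\le0$.

Let $\bx$ be the chosen generators of $\fp$, and put
$\bx^m=(x_1^m,\dotsc,x_n^m)$ and $U=\RHom(R_\fp,W)$. The complex
$\Gamma_\fp N$ is quasi-isomorphic to $\varinjlim_m\Kos(\bx^m)^*$. Hence
$\RHom((\Gamma_\fp N)_\fp,W)$ is the homotopy limit of the complexes
$U_m=\Kos(\bx^m)\ot_RU$.

For a single element $x$ there is a distinguished triangle
$$
 \Kos(x)\rarrow\Kos(x^{m+1})\rarrow\Kos(x^m)\rarrow\Kos(x)[1],
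$$
whose second arrow is the transition map. Change one exponent at a time.
It follows that both $U_m$ and the fiber of $U_{m+1}\rarrow U_m$ are
finitely iterated extensions of copies of~$U_1$. So $\sup U_m\le0$, and
the maps $H^0(U_{m+1})\rarrow H^0(U_m)$ are surjective. For $i>0$, both
$\varprojlim_mH^i(U_m)$ and $\varprojlim^1_mH^{i-1}(U_m)$ therefore vanish.
The Milnor exact sequence finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{local-prop}]
Since $R\in\sA$, we have $R_\fp\in\sA$. So
$\RHom(R_\fp,X)\simeq\Hom(R_\fp,X)$ for $X\in\sX$. Consequently
\begin{equation} \label{adjunction}
\begin{aligned}
 \RHom(M,Z_\fp(X))&\simeq\Kos(\fp)\ot_R\RHom(M_\fp,X)\\
 &\simeq\Kos(\fp)\ot_R\RHom(R_\fp,\RHom(M,X)).
\end{aligned}
\end{equation}
If $M\in\sA$, then $M_\fp\in\sA$, and the first isomorphism gives the
required inequality. The converse follows from the second isomorphism and
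Lemma~\ref{local-global-lem}, applied to $W=\RHom(M,X)$.
\end{proof}

\section{Depth Formulas and Direct Limits}

We will call a complex \emph{$\fp$-residual} if it is a bounded complex of
$R_\fp$-modules whose cohomology is annihilated by~$\fp$. The complexes
$Z_\fp(X)$ and $\Kos(\fp)^*\ot_RM_\fp$ are $\fp$-residual. Recall that a
Noetherian local ring is a \emph{complete intersection} if its completion
is the quotient of a regular local ring by a regular sequence. The goal of
this section is the following result.

\begin{prop} \label{ci-prop}
Assume that $R_\fp$ is a complete intersection, and let $Z$ be a\/
$\fp$-residual complex. Then the class of all $R$-modules $M$ with\/
$\sup\RHom(M,Z)\le0$ is closed under direct limits.
\end{prop}

For an arbitrary $R$-module $M$, put
\begin{align*}
 t_\fp(M)&=\sup\{i\mid\Tor_i^R(k(\fp),M)\ne0\},\\
 \depth_\fp M&=\inf\{i\mid\Ext^i_{R_\fp}(k(\fp),M_\fp)\ne0\}.
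\end{align*}
The values $t_\fp(M)=\pm\infty$ and $\depth_\fp M=+\infty$ are allowed.
One has
\begin{equation} \label{koszul-depth}
 \depth_\fp M=\inf(\Kos(\bx)^*\ot M_\fp)
\end{equation}
for any finite sequence $\bx$ generating $\fp R_\fp$
\cite[Theorem~2.1]{FI}. For a fixed integer $n$, each of the conditions
$t_\fp(M)\le n$ and $\depth_\fp M\ge n$ says that certain additive functors
commuting with direct limits vanish on~$M$. So these conditions are
preserved by direct sums and direct limits. They also pass to pure
quotients, because a pure exact sequence is a direct limit of split ones.

The next lemma is a simple case of Foxby's formulas for depth and width
(cf.~\cite{CFF}).

\begin{lem} \label{corner-lem}
Let $Z$ be a\/ $\fp$-residual complex.
\par\textup{(a)} If $M$ is a module with $t_\fp(M)<\infty$, then\/
$\sup\RHom(M,Z)=t_\fp(M)+\sup Z$.
\par\textup{(b)} If $X$ is a module with $m=\sup\RHom(k(\fp),X)<\infty$,
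then\/ $\sup\RHom(Z,X)=m-\inf Z$.
\end{lem}

\begin{proof}
For a $k(\fp)$-vector space $H=k(\fp)^{(B)}$, we have
$$
 \Ext_R^i(M,H)\simeq\Hom_{k(\fp)}(\Tor_i^R(k(\fp),M),H), \qquad
 \Ext_R^i(H,X)\simeq\Ext_R^i(k(\fp),X)^B.
$$
This proves both formulas when $Z$ has at most one nonzero cohomology
module. The general case follows by induction, using truncation triangles.
In part~(a), the top cohomology module of $Z$ contributes in the stated
degree, and the other ones contribute only in lower degrees. In part~(b),
the bottom cohomology module plays this role. If $t_\fp(M)$ or $m$ equals
$-\infty$, then all the contributions in the respective part vanish.
\end{proof}

For finitely generated modules, formulas of the following kind are known
from~\cite{AY,AB}. We need one without any finiteness condition on~$M$.

\begin{lem} \label{depth-lem}
Assume that $R_\fp$ is a complete intersection. Let $Z$ be a\/
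$\fp$-residual complex and $M$ a module with\/ $\sup\RHom(M,Z)<\infty$.
Then
$$
 \sup\RHom(M,Z)=\sup Z+\dim R_\fp-\depth_\fp M.
$$
\end{lem}

\begin{proof}
Write the completion of $R_\fp$ as $S/(f_1,\dotsc,f_c)$, where $(S,\fn)$ is
a regular local ring and $f_1,\dotsc,f_c$ is a regular sequence. Put
$S_i=S/(f_1,\dotsc,f_i)$, \ $M'=S_c\ot_RM$, and $Z'=S_c\ot_RZ$. The ring
$S_c$ is flat over~$R$, and $Z\rarrow Z'$ is a quasi-isomorphism since $Z$
is $\fp$-residual. So, setting $W_i=\RHom_{S_i}(M',Z')$, we have
$W_c\simeq\RHom_R(M,Z)$.

For $1\le i\le c$, the complex $S_i\ot^{\mathbf L}_{S_{i-1}}M'$ has
cohomology $M'$ in the degrees $-1$ and~$0$, and no other cohomology.
Applying $\RHom_{S_i}({-},Z')$ to its truncation triangle, we obtain a
distinguished triangle
$$
 W_i\rarrow W_{i-1}\rarrow W_i[-1]\rarrow W_i[1].
$$
If $W_i$ is acyclic, then so is $W_{i-1}$. If $\sup W_i=m$ is an integer,
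then $H^{m+1}(W_{i-1})\simeq H^m(W_i)$ and $W_{i-1}$ has no cohomology in
higher degrees. By descending induction, $\sup W_0=\sup W_c+c$.

The Koszul complex on a regular system of parameters of $S$ resolves
$S/\fn$ and is self-dual. Hence $t_\fn(M')=\dim S-\depth_\fn M'<\infty$.
Furthermore, $\depth_\fn M'=\depth_\fp M$ by~\eqref{koszul-depth} and the
faithful flatness of $S_c$ over~$R_\fp$. Now Lemma~\ref{corner-lem}(a),
applied over the ring $S$, gives
$$
 \sup W_0=\dim S-\depth_\fp M+\sup Z.
$$
It remains to note that $\dim S-c=\dim R_\fp$.
\end{proof}

The last lemma follows an argument of Gillespie on thick
classes~\cite{Gil}.

\begin{lem} \label{thick-lem}
Let\/ $\sT$ be a class of modules closed under direct sums and transfinite
extensions. Assume that, whenever two terms of a short exact sequence
belong to\/ $\sT$, so does the third. Then\/ $\sT$ is closed under direct
limits.
\end{lem}

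\begin{proof}
By \cite[Corollary~1.7]{AR}, it suffices to consider direct systems
$(M_\alpha)_{\alpha<\mu}$ in $\sT$ indexed by an ordinal. We argue by
induction on~$\mu$, and can assume that $\mu$ is a limit ordinal. For
$\beta\le\mu$, consider the exact sequence
$$
 0\rarrow N_\beta\rarrow\bigoplus_{\alpha<\beta}M_\alpha
 \rarrow\varinjlim_{\alpha<\beta}M_\alpha\rarrow0.
$$
The modules $N_\beta$ form a continuous chain of submodules of
$\bigoplus_{\alpha<\mu}M_\alpha$. For $\beta<\mu$, the induction hypothesis
gives $N_\beta\in\sT$, and hence also $N_{\beta+1}/N_\beta\in\sT$.
So $N_\mu\in\sT$, and therefore $\varinjlim_{\alpha<\mu}M_\alpha\in\sT$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{ci-prop}]
We can assume that $Z$ is not acyclic. Put $b=\sup Z+\dim R_\fp$.
Depth is nonnegative, so Lemma~\ref{depth-lem} shows that
$$
 \{M\mid\sup\RHom(M,Z)<\infty\}=\{M\mid\sup\RHom(M,Z)\le b\}.
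$$
Denote this class by~$\sT$. By its first description, $\sT$ has the
two-out-of-three property. By its second description and
Lemma~\ref{eklof-lem}, it is closed under direct sums and transfinite
extensions. So $\sT$ is closed under direct limits by
Lemma~\ref{thick-lem}. By Lemma~\ref{depth-lem} again, the class in the
proposition consists of the modules $M\in\sT$ with $\depth_\fp M\ge b$.
This inequality is also preserved by direct limits.
\end{proof}

\section{Applications to the Enochs Conjecture}

\subsection{Covering classes over Dedekind domains}

\begin{thm} \label{dedekind-thm}
Let $R$ be a Dedekind domain and\/ $\sC$ a covering class of $R$-modules.
The following conditions are equivalent:
\begin{enumerate}
\item $\sC$ is closed under direct limits;
\item $\sC$ is closed under direct limits of countable chains;
\item every\/ $\sC$-cover with a pure kernel is a\/ $\sC$-coreflection;
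\item every torsion-free module has a\/ $\sC$-coreflection;
\item $C^I$ has a\/ $\sC$-coreflection for every cotorsion-free module
$C\in\sC$ and every set~$I$.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (1)\,$\Rightarrow$\,(2) and (4)\,$\Rightarrow$\,(5) are
clear. The implication (2)\,$\Rightarrow$\,(3) is
Proposition~\ref{countable-prop}, and (5)\,$\Rightarrow$\,(3) is
Theorem~\ref{powers-thm}. A morphism to a torsion-free module has a pure
kernel, so (3)\,$\Rightarrow$\,(4).

It remains to prove (3)\,$\Rightarrow$\,(1). Let $L=\varinjlim_xC_x$ with
$C_x\in\sC$, and let $q\colon Q\rarrow L$ be a cover. Every morphism from a
finitely presented module to $L$ factorizes through some~$C_x$, hence
through~$q$. So $q$ is a pure epimorphism, and by~(3) it is a coreflection.
The canonical morphisms $C_x\rarrow L$ thus lift uniquely to~$Q$. By
uniqueness the liftings are compatible, and they define a section of~$q$.
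Hence $L\in\sC$.
\end{proof}

\begin{cor} \label{dedekind-cor}
Let\/ $\sC$ be a covering class of modules over a Dedekind domain, for
example of abelian groups. Then\/ $\sC$ is closed under direct limits if it
is closed under any one of the following operations:
\par\textup{(a)} direct products, or just direct powers;
\par\textup{(b)} extensions;
\par\textup{(c)} submodules;
\par\textup{(d)} cokernels of pure monomorphisms.
\end{cor}

\begin{proof}
In case~(a), condition~(5) of Theorem~\ref{dedekind-thm} holds trivially.
In case~(b), condition~(3) holds by Proposition~\ref{countable-prop}.

In case~(c), suppose that $C\in\sC$ is nonzero and cotorsion-free. Then
$F\ot_RC\in\sC$ by Lemma~\ref{localization-lem}. So $\sC$ contains all
$F$-vector spaces, and hence all torsion-free modules. In particular
$C^I\in\sC$, and condition~(5) holds.

In case~(d), condition~(2) holds. Indeed, the direct limit of a countable
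chain $(C_n)$ is the cokernel of a pure monomorphism
$\bigoplus_nC_n\rarrow\bigoplus_nC_n$.
\end{proof}

We do not know whether condition~(5) holds for every covering class of
abelian groups. By Theorem~\ref{dedekind-thm}, this question is equivalent
to the Enochs conjecture over~$\mathbb Z$.

\subsection{Hereditary cotorsion pairs over Noetherian rings}

A cotorsion pair $(\sA,\sB)$ is \emph{hereditary} if $\Ext^i(A,B)=0$ for
all $i>0$, $A\in\sA$, and $B\in\sB$. In this case $\sA={}^\perp\sB$ in our
notation. For a function $\varphi\colon\Spec R\rarrow\mathbb Z_{\ge0}$, put
\begin{align*}
 \sF_\varphi&=\{M\mid t_\fp(M)\le\varphi(\fp)\text{ for all $\fp$}\},\\
 \sD_\varphi&=\{M\mid\depth_\fp M\ge\varphi(\fp)\text{ for all $\fp$}\}.
\end{align*}

\begin{thm} \label{cotorsion-thm}
Let $R$ be a commutative Noetherian ring and $(\sA,\sB)$ a hereditary
cotorsion pair of $R$-modules. Assume that one of the following holds:
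\par\textup{(a)} $R_\fp$ is a complete intersection for every prime\/~$\fp$;
\par\textup{(b)} the $R_\fp$-module $A_\fp$ has finite flat dimension for
every $A\in\sA$ and every prime\/~$\fp$;
\par\textup{(c)} $\sA={}^\perp\sX$ for a class\/ $\sX$ of modules of finite
injective dimension.
\par\noindent
Consider the following conditions:
\begin{enumerate}
\item $\sA$ is covering;
\item $A_\fp\in\sA$ for every $A\in\sA$ and every prime\/~$\fp$;
\item $\sA$ is closed under direct limits.
\end{enumerate}
Then \textup{(1)\,$\Rightarrow$\,(2)\,$\Leftrightarrow$\,(3)}. In the cases
\textup{(b)} and~\textup{(c)}, all three conditions are equivalent. They
hold if and only if\/ $\sA=\sF_\varphi$ or\/ $\sA=\sD_\varphi$,
respectively, for some function~$\varphi$.
\end{thm}

\begin{proof}
The implication (1)\,$\Rightarrow$\,(2) is Lemma~\ref{localization-lem}.
The implication (3)\,$\Rightarrow$\,(2) holds because $A_\fp$ is a direct
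limit of copies of~$A$. Assume~(2). We will use
Proposition~\ref{local-prop}, with $\sX=\sB$ in the cases (a) and~(b).

Case~(a). By Proposition~\ref{local-prop}, the class $\sA$ is the
intersection of the classes $\{M\mid\sup\RHom(M,Z_\fp(X))\le0\}$. Each of
them is closed under direct limits by Proposition~\ref{ci-prop}. So (3)
holds.

Case~(b). The function $t_\fp$ never takes the value $+\infty$ on~$\sA$.
It takes direct sums to suprema, and $\sA$ is closed under direct sums.
So $t_\fp$ attains a maximum $\varphi(\fp)$ at some module $A\in\sA$, and
$\varphi(\fp)\ge t_\fp(R)=0$. Clearly $\sA\subset\sF_\varphi$. For
$M\in\sF_\varphi$ and $X\in\sX$, Lemma~\ref{corner-lem}(a) gives
$$
 \sup\RHom(M,Z_\fp(X))\le\varphi(\fp)+\sup Z_\fp(X)
 =\sup\RHom(A,Z_\fp(X))\le0.
$$
Hence $M\in\sA$ by Proposition~\ref{local-prop}, and $\sA=\sF_\varphi$.

Case~(c). Let $\varphi(\fp)$ be the minimum of $\depth_\fp$ on~$\sA$.
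It is finite because $R\in\sA$, and it is attained at some $A\in\sA$.
Clearly $\sA\subset\sD_\varphi$. For $X\in\sX$ and any module $M$,
formula~\eqref{adjunction} gives
$$
 \RHom(M,Z_\fp(X))\simeq\RHom(\Kos(\fp)^*\ot_RM_\fp,\,X).
$$
By Lemma~\ref{corner-lem}(b) and~\eqref{koszul-depth}, the supremum of this
complex equals $\sup\RHom(k(\fp),X)-\depth_\fp M$. This is at most~$0$ for
$M=A$, and hence for all $M\in\sD_\varphi$. So $\sA=\sD_\varphi$ by
Proposition~\ref{local-prop}.

Finally, all the classes $\sF_\varphi$ and $\sD_\varphi$ are closed under
direct limits, direct sums, and pure quotients. A class closed under direct
sums and pure quotients is covering \cite[Theorem~2.5]{HJ}. So these
classes satisfy (1) and~(3).
\end{proof}

Recall that a class is \emph{resolving} if it contains the projective
modules and is closed under extensions and kernels of epimorphisms.

\begin{cor} \label{regular-cor}
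Let $R$ be a commutative Noetherian ring and\/ $\sA$ a resolving covering
class of $R$-modules. If $R$ is locally a complete intersection, or if\/
$\sA$ consists of modules of finite flat dimension, then\/ $\sA$ is closed
under direct limits. If $R$ is regular, then\/ $\sA=\sD_\psi$ for a
function $\psi$ with\/ $0\le\psi(\fp)\le\dim R_\fp$.
\end{cor}

\begin{proof}
Let $\sB$ be the class of all modules $B$ with $\Ext^1(A,B)=0$ for all
$A\in\sA$. The $\sA$-covers are surjective, and their kernels belong to
$\sB$ by Wakamatsu's lemma \cite[Lemma~5.13]{GT}. So a module which is left
$\Ext^1$-orthogonal to $\sB$ is a direct summand of its cover. Thus
$(\sA,\sB)$ is a cotorsion pair, and it is hereditary by dimension shifting.
The first assertion now follows from Theorem~\ref{cotorsion-thm}.

If $R$ is regular, then case~(b) of the theorem applies. Its proof gives
$\sA=\sF_\varphi$ with $0\le\varphi(\fp)\le\dim R_\fp$. As in the proof of
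Lemma~\ref{depth-lem}, we have $t_\fp(M)=\dim R_\fp-\depth_\fp M$ for
all~$M$. So we can take $\psi(\fp)=\dim R_\fp-\varphi(\fp)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR}
J.~Ad\'amek, J.~Rosick\'y.
Locally presentable and accessible categories.
London Math.\ Soc.\ Lecture Note Series~189, Cambridge University Press, 1994.

\bibitem{AST}
L.~Angeleri H\"ugel, J.~\v Saroch, J.~Trlifaj.
Approximations and Mittag-Leffler conditions---the applications.
\textit{Israel J.\ Math.}\ \textbf{226}, p.~757--780, 2018.

\bibitem{AY}
T.~Araya, Y.~Yoshino.
Remarks on a depth formula, a grade inequality and a conjecture of Auslander.
\textit{Comm.\ Algebra} \textbf{26}, p.~3793--3806, 1998.

\bibitem{AB}
L.~L.~Avramov, R.-O.~Buchweitz.
Support varieties and cohomology over complete intersections.
\textit{Invent.\ Math.}\ \textbf{142}, p.~285--318, 2000.

\bibitem{Bas}
H.~Bass.
Finitistic dimension and a homological generalization of semi-primary rings.
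\textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{95}, p.~466--488, 1960.

\bibitem{BPS}
S.~Bazzoni, L.~Positselski, J.~\v S\v tov\'\i\v cek.
Projective covers of flat contramodules. arXiv:1911.11720.

\bibitem{BS}
S.~Bazzoni, J.~\v Saroch.
Enochs conjecture for cotorsion pairs and more. arXiv:2303.08471.

\bibitem{BIK}
D.~Benson, S.~B.~Iyengar, H.~Krause.
Colocalizing subcategories and cosupport. arXiv:1008.3701.

\bibitem{CFF}
L.~W.~Christensen, H.-B.~Foxby, A.~Frankild.
Restricted homological dimensions and Cohen--Macaulayness.
\textit{J.~Algebra} \textbf{251}, p.~479--502, 2002.

\bibitem{ER}
P.~Erd\H os, R.~Rado.
A partition calculus in set theory.
\textit{Bull.\ Amer.\ Math.\ Soc.}\ \textbf{62}, p.~427--489, 1956.

\bibitem{FI}
H.-B.~Foxby, S.~Iyengar.
Depth and amplitude for unbounded complexes.
\textit{Contemp.\ Math.}\ \textbf{331}, p.~119--137, 2003.

\bibitem{Gil}
J.~Gillespie.
On Ding injective, Ding projective and Ding flat modules and complexes.
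\textit{Rocky Mountain J.\ Math.}\ \textbf{47}, p.~2641--2673, 2017.

\bibitem{GT}
R.~G\"obel, J.~Trlifaj.
Approximations and endomorphism algebras of modules.
Second edition, De Gruyter, Berlin--Boston, 2012.

\bibitem{GH}
P.~A.~Guil Asensio, I.~Herzog.
Left cotorsion rings.
\textit{Bull.\ London Math.\ Soc.}\ \textbf{36}, p.~303--309, 2004.

\bibitem{HHL}
D.~Herbera, M.~Hrbek, G.~Le~Gros.
Cotorsion pairs and Tor-pairs over commutative noetherian rings.
arXiv:2411.04514.

\bibitem{HJ}
H.~Holm, P.~J\o rgensen.
Covers, precovers, and purity.
\textit{Illinois J.\ Math.}\ \textbf{52}, p.~691--703, 2008.

\bibitem{HN}
M.~Hrbek, T.~Nakamura.
Telescope conjecture for homotopically smashing t-structures over
commutative noetherian rings. arXiv:1907.11030.

\bibitem{Kap}
I.~Kaplansky.
Modules over Dedekind rings and valuation rings.
\textit{Trans.\ Amer.\ Math.\ Soc.}\ \textbf{72}, p.~327--340, 1952.

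\bibitem{Nee}
A.~Neeman.
The chromatic tower for $D(R)$.
\textit{Topology} \textbf{31}, p.~519--532, 1992.

\bibitem{Pos}
L.~Positselski.
Contraadjusted modules, contramodules, and reduced cotorsion modules.
\textit{Moscow Math.~J.}\ \textbf{17}, p.~385--455, 2017.

\bibitem{Sar}
J.~\v Saroch.
Enochs' conjecture for small precovering classes of modules.
arXiv:2109.15016.

\bibitem{Zh}
C.~Zhang.
A counterexample to Enochs' conjecture under $V=L$. arXiv:2609.25495.

\end{thebibliography}

\end{document}
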